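\documentclass[nofootinbib,aps,amsmath,amssymb]{revtex4}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\diag}{{\rm diag}}
\newcommand{\I}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\RE}{{\rm Re}\,}
\newcommand{\IM}{{\rm Im}\,}

\begin{document}

\title{Level correlations in quantum chaos with traps:\\ exact periodic-orbit sums and the limit of universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Periodic-orbit theory yields the random-matrix two-point correlator when all classical time scales are negligible against the Heisenberg time. We remove that restriction for systems specified by a quantum Poincar\'e map from a circular ensemble and by arbitrary return times. For the orthogonal and unitary classes we sum all pairs of periodic orbits exactly, for times below and above the Heisenberg time. We determine all semiclassical limits of the level statistics and show that an individual system attains them under an energy average. Wigner-Dyson statistics arises if and only if the longest return time is a vanishing fraction of the Heisenberg time. For intermittent dynamics with return-time tail $t^{-\alpha}$ this means $\alpha\ge1$. For $\alpha<1$ new classes appear, in which the logarithmic growth of the number variance is reduced by the factor $\alpha$. In the unitary class we also obtain the level spacing distribution.
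\end{abstract}

\maketitle

\section{Introduction}

The levels of a classically chaotic system are expected to fluctuate like the eigenvalues of a large random matrix \cite{BGS}. Only the symmetry class should matter: orthogonal ($\beta=1$) with time-reversal invariance, unitary ($\beta=2$) without it. Periodic-orbit theory explains this through interference between orbits of nearly equal action. Berry treated identical and time-reversed orbits \cite{Berry}, and Sieber and Richter found the first partner orbits that differ in an encounter \cite{SR}. M\"uller, Heusler, Altland, Braun and Haake \cite{MHABH} summed all encounter diagrams. Together with the Riemann-Siegel argument of \cite{KM}, this gave the two-point correlator $R(\epsilon)$ including its oscillatory part. The theory has since been extended to higher correlation functions \cite{NM,MN}; see \cite{MS} for a recent account.

These derivations rely on a separation of time scales. Encounters must be short, and classical correlations must decay quickly, compared with the Heisenberg time $T_H$. Related restrictions appear for quantum graphs. The rigorous results of \cite{MO} concern bounded bond lengths and windows containing many levels, and the comparison of levels with eigenphases in \cite{BW,AV} concerns nearly equal lengths.

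A chaotic system may, however, contain traps that hold a trajectory for a very long time, as in intermittent dynamics \cite{GW,ACT}. Ehrenfest-time corrections \cite{BRT} and formulas involving classical zeta functions \cite{AA,BK} describe departures from universality asymptotically, and the latter have been applied to intermittent diffusion \cite{GG}. They do not give the full correlator when trapping times are comparable with $T_H$.

We solve that problem in the following setting. A Poincar\'e section supports $M$ channels. A wave entering channel $j$ returns after the time $t_j$ and is then redistributed by a unitary matrix $V$. The levels obey \cite{Bog,DS}
\begin{equation}\label{model}
\det\big(1-\e^{\I\omega L}V\big)=0,\qquad L=\diag(\ell_1,\dots,\ell_M),\qquad \ell_j=t_j/T_H,\qquad T_H=\sum_jt_j .
\end{equation}
Here $\omega=ET_H/\hbar$, so the mean spacing is $2\pi$. Chaos of the return map is modelled by drawing $V$ from the circular orthogonal or unitary ensemble. The times $t_1\ge t_2\ge\dots>0$ are arbitrary. Equation (\ref{model}) also describes a star graph with bonds of arbitrary lengths.

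We work with the variance $\Sigma^2(\omega)$ of the number of levels in a window of length $\omega$. The correlator of \cite{MHABH}, with the self-correlation term included, is the distribution $R(\epsilon)=2\pi^2\partial_\omega^2\Sigma^2(\omega)$ at $\omega=2\epsilon$. To accommodate the semiclassical limit $M\to\infty$ we let $\ell$ range over
\begin{equation}
\nabla=\Big\{\ell_1\ge\ell_2\ge\dots\ge0:\ \sum_{j\ge1}\ell_j\le1\Big\},\qquad \ell_0=1-\sum_{j\ge1}\ell_j .
\end{equation}
The nonzero entries represent traps, and $\ell_0$ is the fraction of $T_H$ carried by short returns. We establish four results.

{\it (i) Correlator.} For every system (\ref{model}) and every limit of such systems,
\begin{equation}\label{main}
\Sigma_\ell^2(\omega)=\frac{\RE\Psi}{\pi^2},\qquad
\Psi=\int d\mu_\beta\,(1-\varphi),\qquad
\varphi=\e^{\I\omega\ell_0\tau}\prod_{j\ge1}\chi\big(1-\e^{\I\omega\ell_j}\big).
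\end{equation}
The integration variables are $y\in(0,1)$ and $2/\beta$ positive variables $x_i$, and
\begin{equation}\label{chi}
\chi(T)=\frac{1-yT}{\prod_i(1+x_iT)^{\beta/2}},\qquad \tau=y+\frac\beta2\sum_ix_i,
\end{equation}
\begin{equation}\label{mu}
d\mu_2=\frac{dx\,dy}{(x+y)^2},\qquad
d\mu_1=\frac{y(1-y)(x_1-x_2)\,dx_1dx_2dy}{\sqrt{x_1(1+x_1)x_2(1+x_2)}\,(x_1+y)^2(x_2+y)^2}\quad(x_1>x_2).
\end{equation}
The correlator of \cite{MHABH} is the case $\ell=0$.

{\it (ii) Semiclassical limit.} Suppose that $\ell^{(M)}\to\ell\in\nabla$ entrywise as $M\to\infty$. Then the whole spectrum converges in law to a stationary point process that depends only on $\beta$ and $\ell$. If the return times are rationally independent, the energy averages of an individual system converge in probability to the same limit. The limit is of Wigner-Dyson type if and only if $\ell_1=0$.

{\it (iii) Rigidity.} Define
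\begin{equation}\label{g}
g(\omega)=-\I\omega\ell_0+\sum_{j\ge1}\big(1-\e^{\I\omega\ell_j}\big).
\end{equation}
Uniformly in $\ell$ and $\omega$, and with the constant $c_\beta$ of the Wigner-Dyson case,
\begin{equation}\label{rigid}
\Sigma^2_\ell(\omega)=\frac{2}{\beta\pi^2}\ln|g(\omega)|+c_\beta+o(1)\qquad\mbox{as }|g(\omega)|\to\infty .
\end{equation}

{\it (iv) Spacings.} For $\beta=2$ the distribution of the number of levels in a window is given by the Fredholm determinant (\ref{fredholm}) below.

The key idea is to let the phases of the $M$ channels vary independently. Two systems with different return times then become two points in one family, and the correlator of a single spectrum becomes a parametric correlator. Integrals of the form (\ref{main}) are indeed known for the correlation of two spectra that differ by a local perturbation \cite{SMS,MSS}, and $\mu_1$ is the measure of \cite{VWZ}. A Fredholm determinant for parametric level shifts, with a different kernel, appears in \cite{SS}. Our proof of (\ref{main}) at finite $M$ combines the Jack-polynomial expansion used in \cite{Ha,LPS} with a limit theorem of Okounkov and Olshanski \cite{OO}. To our knowledge the solution of the model (\ref{model}) and its consequences (ii)--(iv) are new.

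The circular distribution of $V$ is an assumption, and we do not prove the conjecture of \cite{BGS} for a given Hamiltonian. Given that assumption, the derivations are exact. They need neither a Riemann-Siegel lookalike formula nor Borel summation.

Section \ref{sec:count} introduces the counting function, and Section \ref{sec:sum} sums the orbit pairs. The semiclassical limit is taken in Section \ref{sec:limit}. Section \ref{sec:end} locates the boundary of universality and connects with encounter diagrams. Spacings are treated in Section \ref{sec:spacing}. Three appendices supply the longer estimates. Throughout, $\langle\cdot\rangle$ denotes the average over $V$, and $C$ a constant that may change from line to line.

\section{Counting function}\label{sec:count}

\subsection{Definition}

For real $A=\diag(a_1,\dots,a_M)$ put $V_A=\e^{\I A/2}V\e^{\I A/2}$. This matrix has the same distribution as $V$ and the same eigenvalues as $\e^{\I A}V$. With eigenphases $\theta_k\in[0,2\pi)$ we define
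\begin{equation}\label{N}
N(A)=\frac1{2\pi}\Big[\tr A+\sum_k\theta_k(V)-\sum_k\theta_k(V_A)\Big].
\end{equation}
This integer is the net number of eigenphases of $V_{sA}$ that pass through zero as $s$ runs from 0 to 1. An eigenphase with normalized eigenvector $\psi$ moves with velocity $\psi^\dagger A\psi$. Hence $N(\omega L)$ is the number of levels in $(0,\omega]$.

Clearly $\langle N(A)\rangle=\tr A/2\pi$. Moreover, $N(A)-N(B)$ equals $N(A-B)$ evaluated with $V_B$ in place of $V$. Therefore
\begin{equation}\label{stat}
N(A)-N(B)\ \mbox{ and }\ N(A-B)\ \mbox{ have the same distribution.}
\end{equation}

\subsection{Periodic-orbit representation}

The Fourier series of the sawtooth function turns (\ref{N}) into the trace formula
\begin{equation}
N(A)=\frac{\tr A}{2\pi}+\frac1\pi\IM\sum_{n\ge1}\frac{\tr V_A^n-\tr V^n}{n},\qquad
\tr V_A^n=\sum_{j_1,\dots,j_n}V_{j_1j_2}\cdots V_{j_nj_1}\,\e^{\I(a_{j_1}+\dots+a_{j_n})}.
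\end{equation}
Each closed itinerary is a periodic orbit, with period $t_{j_1}+\dots+t_{j_n}$. The partial sums over $n$ are bounded, so the series converges in mean square. Invariance under $V\to\e^{\I\phi}V$ leaves only pairs of orbits with equal $n$ and opposite phases in the variance,
\begin{equation}\label{pairs}
{\rm Var}\,N(A)=\frac1{\pi^2}\RE\sum_{n\ge1}\frac1{n^2}\Big\langle\big(\tr V^n-\tr V_A^n\big)\,(\tr V^n)^*\Big\rangle .
\end{equation}

\subsection{Channels with zero return time}\label{sec:zero}

Split off the last channel and define
\begin{equation}\label{reduce}
V=\begin{pmatrix}V_{11}&V_{12}\\V_{21}&V_{22}\end{pmatrix},\qquad V'=V_{11}+V_{12}(1-V_{22})^{-1}V_{21}.
\end{equation}
The matrix $V'$ is unitary, and it is symmetric if $V$ is. The map $V\mapsto V'$ commutes with left and right multiplication by ${\rm U}(M-1)$. It therefore carries the circular ensemble of size $M$ to that of size $M-1$; see \cite{Neretin}.

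If $a_M=0$, then $V$ and $V'$ almost surely give the same $N(A)$. To see this, note that $\sum_k(\theta_k(U)-\pi)=2\,\IM\tr\ln(1-U)$ with the principal logarithm. The identity
\[
\tr\ln(1-U)=\ln(1-U_{22})+\tr\ln(1-U')
\]
holds for all $\|U\|<1$, by the Schur complement formula and continuity from $U=0$. It extends to unitary $U$ without eigenvalue 1. Since $V$ and $V_A$ have the same last diagonal entry, that entry cancels in (\ref{N}).

We may thus add any number of channels with $a_j=0$ without changing the distribution of $N$. By Kolmogorov's extension theorem we may also realize the ensembles of all sizes on one probability space, each matrix being the reduction (\ref{reduce}) of the next. Then $N(A)$ is defined on that space for every finite sequence $a_j$.

\subsection{Changing the return times}

The modulus $|N(A)|$ is at most the total number of times that an eigenphase of $V_{sA}$ crosses zero. By rotation invariance, the mean number of crossings equals the mean distance travelled by all eigenphases, divided by $2\pi$. Each eigenvector is uniformly distributed on the real ($\beta=1$) or complex ($\beta=2$) unit sphere, so
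\[
\big\langle(\psi^\dagger A\psi)^2\big\rangle=\frac{(\tr A)^2+(2/\beta)\,\tr A^2}{M(M+2/\beta)} .
\]
The Cauchy-Schwarz inequality and (\ref{stat}) now give a bound independent of $M$,
\begin{equation}\label{lip}
\big\langle|N(A)-N(B)|\big\rangle\le\frac1{2\pi}\Big[\big(\tr(A-B)\big)^2+\frac2\beta\,\tr(A-B)^2\Big]^{1/2}.
\end{equation}

\section{Sum over orbit pairs}\label{sec:sum}

We shall prove that for every $M$ and every real diagonal $A$,
\begin{equation}\label{varA}
{\rm Var}\,N(A)=\frac1{\pi^2}\RE\int d\mu_\beta\Big[1-\prod_j\chi\big(1-\e^{\I a_j}\big)\Big].
\end{equation}
For $A=\omega L$ this is (\ref{main}) for a finite system.

\subsection{Expansion in Jack polynomials}

Let $J_\lambda$ be the Jack polynomial with parameter $\kappa=2/\beta$, evaluated on the eigenvalues of its matrix argument. Here $\lambda$ is a partition with at most $M$ rows. We write $\Phi_\lambda=J_\lambda/J_\lambda(1,\dots,1)$. We use the standard formulas \cite{Stanley,Macdonald}
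\begin{equation}\label{jack}
\tr V^n=n\kappa\sum_{|\lambda|=n}\frac{d_\lambda}{h_\lambda}J_\lambda(V),\qquad
\big\langle J_\lambda(V)J_{\lambda'}(V)^*\big\rangle=\delta_{\lambda\lambda'}\,h_\lambda\, b_\lambda ,
\end{equation}
in which
\[
d_\lambda=\prod_{(i,j)\ne(1,1)}\big[\kappa(j-1)-(i-1)\big],\qquad
b_\lambda=\prod_{(i,j)}\frac{M+\kappa(j-1)-(i-1)}{M+\kappa j-i},
\]
\[
h_\lambda=\prod_{(i,j)}(\kappa\,{\rm arm}+{\rm leg}+1)(\kappa\,{\rm arm}+{\rm leg}+\kappa).
\]
The products run over the boxes of $\lambda$. The arm and leg of a box count the boxes to its right and below it.

The $\Phi_\lambda$ are spherical functions. Their functional equation states that averaging $J_\lambda(V_A)$ over the eigenvectors of $V$ gives $\Phi_\lambda(\e^{\I A})J_\lambda(V)$ \cite{Macdonald}. Hence (\ref{pairs}) becomes
\begin{equation}\label{jacksum}
{\rm Var}\,N(A)=\frac1{\pi^2}\sum_{\lambda\ne\emptyset}w_\lambda\,\RE\big[1-\Phi_\lambda(\e^{\I A})\big],\qquad w_\lambda=\frac{\kappa^2d_\lambda^2\,b_\lambda}{h_\lambda}.
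\end{equation}

Now keep the nonzero $a_j$ fixed and let $M\to\infty$ by adding channels with $a_j=0$. By Section \ref{sec:zero} the left-hand side does not change. On the right-hand side we need two facts.

First, $\Phi_\lambda$ is symmetric and has nonnegative coefficients. It is therefore the generating function of $M$ nonnegative integer random variables, each with mean $|\lambda|/M$. This gives
\begin{equation}\label{phibound}
\big|1-\Phi_\lambda(\e^{\I A})\big|\le\min\Big(2,\frac{|\lambda|}M\sum_j|a_j|\Big).
\end{equation}

Second, we use a special case of Theorem 1.1 of \cite{OO}. Suppose that $\lambda$ consists of its first $\kappa$ rows and its first column. Let $\kappa\lambda_i/M\to x_i$ for $i\le\kappa$, and let the number of rows divided by $M$ tend to $y$. Then
\begin{equation}\label{OOlimit}
\Phi_\lambda(\e^{\I A})\longrightarrow\prod_j\chi\big(1-\e^{\I a_j}\big).
\end{equation}

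\subsection{Unitary class}

For $\kappa=1$ the factor $d_\lambda$ vanishes unless $\lambda$ is a hook. A hook with first row $a$ and with $c$ rows has $w_\lambda=(a+c-1)^{-2}$. We assign to it the square of side $1/M$ with upper corner $(x,y)=(a,c)/M$. The sum (\ref{jacksum}) is then the integral of a step function.

By (\ref{OOlimit}) this step function converges pointwise to the integrand of (\ref{varA}). By (\ref{phibound}) it is bounded by a multiple of $\min(1,x+y)/(x+y)^2$, which is integrable over $x>0$, $0<y<1$. Dominated convergence proves (\ref{varA}) for $\beta=2$.

\subsection{Time-reversal invariant systems}

For $\kappa=2$ the factor $d_\lambda$ vanishes if $\lambda$ contains the box $(3,2)$. Apart from single rows, only the partitions $\lambda=(a,b,1^{c-2})$ with $a\ge b\ge1$ and $2\le c\le M$ remain. Appendix \ref{app:w} shows that
\begin{equation}\label{w1}
w_\lambda=\frac{(2a-2b+1)(c-1)(M-c+1)\;r(a)\,r(a+\frac M2)\,r(b-\frac12)\,r(b-\frac12+\frac M2)}{(2a+c-2)(2a+c-1)(2b+c-3)(2b+c-2)},
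\end{equation}
where $r(u)=\Gamma(u)/\Gamma(u+\frac12)\sim u^{-1/2}$.

Put $(x_1,x_2,y)=(2a,2b,c)/M$, so that each partition occupies a cell of volume $4/M^3$. Then $M^3w_\lambda/4$ tends to the density of $\mu_1$. Appendix \ref{app:w} also provides an integrable majorant and shows that single rows contribute $O(M^{-1/2})$. This proves (\ref{varA}) for $\beta=1$. In both classes the majorants show that
\begin{equation}\label{levy}
\int d\mu_\beta\,\min(1,\tau)<\infty .
\end{equation}

\section{Semiclassical limit}\label{sec:limit}

\subsection{Limiting spectra}

The function $\chi(1-\e^{\I a})$ is the characteristic function of a nonnegative integer $n$, namely a Bernoulli variable plus $2/\beta$ negative binomial variables. Its mean is $\tau$ and its variance is
\[
q=y(1-y)+\frac\beta2\sum_ix_i(1+x_i)\le\tau+2\tau^2 .
\]
The product in (\ref{varA}) is thus the mean of $\exp(\I\sum_ja_jn_j)$, with independent copies $n_j$ of $n$.

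Let $\ell$ and $\ell'$ describe two finite systems, with counting functions $N_\ell(\omega)$ and $N_{\ell'}(\omega)$ on the common probability space. Write $\|\ell\|^2=\sum_{j\ge1}\ell_j^2$. Both sequences sum to 1, so (\ref{stat}), (\ref{lip}) and (\ref{varA}) give
\begin{eqnarray}
\big\langle|N_\ell(\omega)-N_{\ell'}(\omega)|\big\rangle&\le&\frac{|\omega|}{2\pi}\sqrt{2/\beta}\;\|\ell-\ell'\|,\label{L1}\\
\big\langle|N_\ell(\omega)-N_{\ell'}(\omega)|^2\big\rangle&\le&\frac1{\pi^2}\int d\mu_\beta\,\min\Big(2,\ \frac q2\,\omega^2\|\ell-\ell'\|^2\Big).\label{L2}
\end{eqnarray}
By (\ref{levy}) the last integral tends to zero with $\|\ell-\ell'\|$.

Since $\ell_j\le1/j$, the set $\nabla$ is compact in this norm, and convergence in norm is the same as entrywise convergence. Finite systems are dense in $\nabla$: keep many entries of $\ell$ and divide the remaining mass into tiny equal parts. Hence $N_\ell(\omega)$ extends to all $\ell\in\nabla$, continuously in mean square, and (\ref{L1}) remains valid.

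The extension is integer valued and nondecreasing in $\omega$. It has stationary increments and mean $\omega/2\pi$, so it is the counting function of a stationary point process. Convergence of $\ell$ implies convergence of all joint distributions of counts, and thus convergence in law of the spectrum. By compactness, every sequence of systems has a subsequence converging to one of these processes.

For a finite system $\varphi$ is the mean of $\e^{\I\omega\Theta}$, where
\begin{equation}
\Theta=\tau+\sum_{j\ge1}\ell_j(n_j-\tau)=\ell_0\tau+\sum_{j\ge1}\ell_jn_j .
\end{equation}
The first expression is continuous on $\nabla$ in mean square. Also $|1-\varphi|\le\min(2,|\omega|\tau)$. Dominated convergence therefore proves (\ref{main}) on all of $\nabla$.

The form factor $K$ is defined by $\pi^2\Sigma^2=\int_0^\infty K(t)(1-\cos\omega t)\,dt/t^2$. We have shown that $K(t)\,dt/t^2$ is the distribution of $\Theta$ on $t>0$, integrated against $\mu_\beta$. This holds for all times.

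The point $\ell=0$ is the limit of $M$ equal return times. In that case the levels are the eigenphases of $V$ multiplied by $-M$. So $N_0$ counts the Wigner-Dyson (sine) process, and the image of $\mu_\beta$ under $\tau$ is $K_\beta(\tau)d\tau/\tau^2$, with $K_\beta$ the random-matrix form factor \cite{Mehta}. Because counts are integers, (\ref{L1}) gives an explicit rate of approach to universality,
\begin{equation}\label{rate}
{\rm Prob}\big\{N_\ell(\omega_i)\ne N_0(\omega_i)\mbox{ for some }i\le k\big\}\le\frac{\sqrt{2/\beta}}{2\pi}\,\|\ell\|\sum_{i\le k}|\omega_i|,\qquad \|\ell\|\le\sqrt{\ell_1}.
\end{equation}

\subsection{Individual systems}

Let $F$ be a function of finitely many counts $N(\omega_1L),\dots,N(\omega_kL)$, of at most quadratic growth. For a single matrix $V$, its average over the position of the energy window is
\[
\overline F=\lim_{\Omega\to\infty}\frac1\Omega\int_0^\Omega F(V_{\omega L})\,d\omega .
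\]
Suppose that the $t_j$ are rationally independent for each $M$, and that $\ell^{(M)}\to\ell$ as $M\to\infty$. Appendix \ref{app:self} proves that
\begin{equation}\label{self}
\Big\langle\,\big|\overline F-\langle F\rangle_\ell\big|\,\Big\rangle\longrightarrow0,
\end{equation}
where $\langle F\rangle_\ell$ refers to the limiting process. In particular, (\ref{main}) is the limiting energy-averaged number variance of a typical individual system.

\section{The limit of universality}\label{sec:end}

\subsection{Criterion}

The function $g$ has a classical meaning. In the classical counterpart of (\ref{model}), every return leads to each channel with probability $1/M$. The inverse dynamical zeta function is then $1-M^{-1}\sum_j\e^{\I\omega\ell_j}=g/M$.

We compare $\Psi$ with the universal integral taken at the complex argument $g$,
\[
W(g)=\int d\mu_\beta\,(1-\e^{-g\tau})=\int_0^\infty\frac{K_\beta(\tau)}{\tau^2}\,(1-\e^{-g\tau})\,d\tau .
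\]
Appendix \ref{app:g} shows that $\Psi-W(g)$ is uniformly bounded and tends to zero as $|g|\to\infty$.

The form factor $K_\beta$ is bounded and equals $2\tau/\beta+O(\tau^2)$ for small $\tau$. Thus $K_\beta/\tau^2$ is the sum of $(2/\beta)\e^{-\tau}/\tau$ and an integrable function. The first term contributes $(2/\beta)\ln(1+g)$ to $W$. By the Riemann-Lebesgue lemma the second contributes a constant plus $o(1)$, uniformly for $\RE g\ge0$. This proves (\ref{rigid}), and it shows that $\Sigma^2_\ell$ is bounded wherever $g$ is.

Dominated convergence in (\ref{g}) gives $|g|/\omega\to\ell_0$ as $\omega\to\infty$. Consequently
\begin{equation}
\lim_{\omega\to\infty}\big[\Sigma_\ell^2(\omega)-\Sigma_0^2(\omega)\big]=\frac2{\beta\pi^2}\ln\ell_0 ,
\end{equation}
with the value $-\infty$ for $\ell_0=0$. If $\ell_1>0$ this limit is negative, so universality already fails for the two-point function. If $\ell_1=0$ the spectrum is the sine process. This completes the proof of (ii).

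\subsection{Oscillatory part}

Put $T_j=1-\e^{\I\omega\ell_j}$ and $\rho=\RE g=\frac12\sum_j|T_j|^2$. We have
\[
|1-yT_j|^2=1-y(1-y)|T_j|^2,\qquad |1+xT_j|^2=1+x(1+x)|T_j|^2\ge(1+2x)^{|T_j|^2/2}.
\]
The inequality follows from $|T_j|^2\le4$ and concavity of the logarithm. Hence
\begin{equation}\label{mod}
|\varphi|\le\e^{-\rho y(1-y)}\prod_i(1+2x_i)^{-\beta\rho/4}.
\end{equation}

In this subsection and the next, let $\rho\to\infty$ with $|g|/\rho$ bounded. By (\ref{mod}), $\varphi$ is then concentrated near $x_i=0$, $y=0$ and near $x_i=0$, $y=1$. These points correspond to the standard and Andreev-Altshuler saddles in \cite{MHABH}. Accordingly we set
\[
\Psi^{(2)}=-\int_{y>1/2}d\mu_\beta\,\varphi,\qquad \Psi^{(1)}=\Psi-\Psi^{(2)} .
\]

With $y'=1-y$ and $x'=\frac\beta2\sum_ix_i$, the identity $1-yT_j=\e^{\I\omega\ell_j}(1-y'T_j^*)$ gives
\[
\varphi=\e^{\I\omega}\exp\big[-g^*y'-gx'+O\big(\rho(x'+y')^2\big)\big]
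\]
near the second point. Rescale $x_i$ and $y'$ by $1/\rho$ and use (\ref{mod}) for dominated convergence. For $\beta=2$ the remaining integral is $1/|g|^2$. For $\beta=1$ the $y'$ integral is $(g^*)^{-2}$, and
\[
\int_{x_1>x_2}\frac{x_1-x_2}{\sqrt{x_1x_2}}\,\e^{-g(x_1+x_2)/2}\,dx_1dx_2=\frac4{g^2}.
\]
We obtain
\begin{equation}\label{osc}
\Psi^{(2)}=-\big(k_\beta+o(1)\big)\frac{\e^{\I\omega}}{|g|^{4/\beta}},\qquad k_2=1,\quad k_1=4 .
\end{equation}
This has the form predicted in \cite{AA,BK}. As a check on the constants, inserting $g=-\I\omega$ into $2\partial_\omega^2\Psi^{(2)}$ gives the leading oscillatory terms of \cite{MHABH}, namely $\e^{2\I\epsilon}/2\epsilon^2$ and $\e^{2\I\epsilon}/2\epsilon^4$. With traps, $\Psi^{(1)}$ also oscillates, at frequencies set by the trapping times.

\subsection{Encounters}

For $y<1/2$, expanding $\ln\chi$ in powers of $\e^{\I\omega\ell_j}$ gives
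\begin{equation}
\varphi=\exp\Big(-\sum_{l\ge1}\frac{g_l}{l}\,\sigma_l\Big),\qquad g_l=g(l\omega),\qquad
\sigma_l=\frac\beta2\sum_i\Big(\frac{x_i}{1+x_i}\Big)^l-\Big(\frac{-y}{1-y}\Big)^l .
\end{equation}
The quantity $\sigma_l$ is the radial form of $\frac\beta2\,{\rm Str}(B\tilde B)^l$, the vertex that represents an $l$-encounter in \cite{MHABH}. There every vertex has the coefficient $\I\omega$. Traps replace it by $-g(l\omega)/l$.

This change destroys the cancellation of off-diagonal terms in the unitary class. For $\beta=2$,
\[
\ln\varphi=-g\tau+\tfrac12P_2(x^2-y^2)-\tfrac13P_3(x^3+y^3)+O(\rho\tau^4),
\]
where $P_2=\sum_jT_j^2=2g_1-g_2$ and $P_3=\sum_jT_j^3=3g_1-3g_2+g_3$. We apply Laplace's method, with the tails controlled by (\ref{mod}). The term linear in $P_2$ is odd under $x\leftrightarrow y$ and drops out. The next two terms contribute $P_3/3g^3-P_2^2/4g^4$, so that
\begin{equation}\label{offdiag}
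\Psi^{(1)}=\ln g+{\rm const}+\frac{g_3}{3g^3}-\frac{g_2^2}{4g^4}+O(|g|^{-3}).
\end{equation}
The two fractions have the form of the diagrams with one 3-encounter and with two 2-encounters, each link giving a factor $1/g$. They cancel when $g_l=lg$, as in \cite{MHABH}, but not in general.

\subsection{Intermittency}

Suppose that a fraction $t^{-\alpha}$ of the section has a return time larger than $t$, as for intermittent maps \cite{GW}. We model this by $t_j=(M/j)^{1/\alpha}$. The times may be changed by factors tending uniformly to 1, to make them rationally independent.

For $\alpha\ge1$ the series $\sum_jj^{-1/\alpha}$ diverges, so $\ell_1\to0$ and the statistics is universal. The rate $\|\ell\|$ in (\ref{rate}) is $O(M^{1/\alpha-1})$ for $1<\alpha<2$ and $O(1/\ln M)$ for $\alpha=1$. Universality thus survives even at $\alpha=1$, where the mean return time diverges.

For $0<\alpha<1$ the limit is $\ell_j=j^{-1/\alpha}/\zeta$, with $\zeta=\sum_jj^{-1/\alpha}$ and $\ell_0=0$. Then
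\[
g=-\I\omega\int_0^\infty\e^{\I\omega t}\big\lfloor(\zeta t)^{-\alpha}\big\rfloor\,dt\sim\Gamma(1-\alpha)\,(-\I\omega/\zeta)^\alpha\qquad(\omega\to\infty).
\]
To justify the asymptotics, substitute $u=\omega t$ and divide by $\omega^\alpha$. Dominated convergence applies on $u<U$. The range $u>U$ contributes $O(U^{-\alpha})$, because the integer part is monotone.

Since $\arg g\to-\pi\alpha/2$, the ratio $|g|/\rho$ stays bounded. Equations (\ref{rigid}) and (\ref{osc}) yield
\begin{equation}
\Sigma^2(\omega)=\frac{2}{\beta\pi^2}\Big[\alpha\ln\frac\omega\zeta+\ln\Gamma(1-\alpha)\Big]+c_\beta+o(1),\qquad
\Psi^{(2)}\sim-\frac{k_\beta\,\e^{\I\omega}}{\big[\Gamma(1-\alpha)(\omega/\zeta)^\alpha\big]^{4/\beta}} .
\end{equation}
Each $\alpha<1$ therefore defines a different class. At large distances its spectrum is stiffer than that of a random matrix. The off-diagonal term in (\ref{offdiag}) is asymptotic to $(3^{\alpha-1}-4^{\alpha-1})/g^2$.

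\section{Level spacings in the unitary class}\label{sec:spacing}

For $\ell\in\nabla$ and $\omega>0$ define
\[
f(x)=\e^{\I\omega\ell_0x}\prod_{j\ge1}(1-xT_j),\qquad
{\cal K}(x,y)=\frac{f(y)/f(x)-1}{2\pi\I\,(y-x)},\qquad n_*=\sum_{j\ge1}\Big\lfloor\frac{\omega\ell_j}{2\pi}\Big\rfloor .
\]
The zeros of $f$ are $\xi_j=1/T_j=\frac12+\frac\I2\cot(\omega\ell_j/2)$. Let $\gamma$ be a path from 0 to 1 that passes below all of them. For $\omega\ell_1<\pi$ the real segment will do. We claim that for $\beta=2$,
\begin{equation}\label{fredholm}
\big\langle z^{N_\ell(\omega)}\big\rangle=z^{n_*}\det\big(1+(z-1){\cal K}\big),
\end{equation}
where $\cal K$ acts by integration along $\gamma$. For $\ell=0$ the kernel is equivalent to the sine kernel, and (\ref{fredholm}) is Gaudin's formula \cite{Mehta}.

We begin with finite $M$. Increasing one $a_j$ by $2\pi$ increases $N(A)$ by 1, which accounts for $z^{n_*}$. By continuity we may then take the $a_j$ distinct and in $(0,2\pi)$. Write $X_j=\e^{\I a_j}$ and $z=\e^{2\pi\I w}$, with $w$ real and not an integer. By (\ref{N}),
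\[
z^{N(A)}=\e^{\I w\,\tr A}\,H(V_A)H(V)^*,\qquad H(U)=\prod_k\e^{-\I w\theta_k(U)} .
\]

Expand $H$ in the characters of ${\rm U}(M)$, labelled by integers $l_1>\dots>l_M$. Up to a phase, the coefficient is the Cauchy determinant
\[
\Big(\frac{\sin\pi w}\pi\Big)^M\det\Big[\frac1{l_i+w-m}\Big]_{m=0,\dots,M-1}\propto\frac{(\sin\pi w)^M\,\Delta(l)}{\prod_ip(l_i+w)},\qquad p(s)=\prod_{m=0}^{M-1}(s-m),
\]
with $\Delta$ the Vandermonde product. By Schur orthogonality, the average over $V$ multiplies the squared modulus of each coefficient by the normalized character at $\e^{\I A}$. That character is proportional to $\det[X_j^{l_i}]/\big(\Delta(X)\Delta(l)\big)$. The Cauchy-Binet formula now gives
\begin{equation}\label{CB}
\langle z^{N(A)}\rangle=c\,\det\big[I_{q_k}(a_j)\big],\qquad
I_q(a)=\frac{\sin^2\pi w}{\pi^2}\sum_{s\in w+\mathbb Z}\frac{q(s)\,\e^{\I as}}{p(s)^2}.
\end{equation}
Here $q_1,\dots,q_M$ is any basis of the polynomials of degree less than $M$, and $c$ does not depend on $z$.

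To evaluate the sum, multiply the summand by $2\pi\I/(\e^{2\pi\I(s-w)}-1)$. For $0<a<2\pi$ the residues of the product add up to zero. Collecting the double poles at $s=m$ we find, with $X=\e^{\I a}$,
\[
I_q=u+\frac{z-1}{2\pi\I}\,v,\qquad u=\sum_m\frac{q(m)X^m}{p'(m)^2},\qquad v=\sum_m\mathop{\rm Res}_{s=m}\frac{q(s)\,\e^{\I as}}{p(s)^2}.
\]
As $q$ varies, $u$ runs through all polynomials in $X$ of degree less than $M$. We may therefore write $u=T^{M-1}Q(\xi)$, with $T=1-X$, $\xi=1/T$ and an arbitrary polynomial $Q$ of degree less than $M$.

The function $v$ has two properties. First, $v-\I au$ is a polynomial in $X$ of degree less than $M$. Second, $v=O(a^M)$ as $a\to0$, because the residues of $q(s)s^k/p(s)^2$ add up to zero for $k<M$. These properties determine $v$. Since $\int_\gamma dx/(x-\xi)=\I a$, both are shared by
\[
T^{M-1}\int_\gamma\frac{Q(x)\,dx}{x-\xi},
\]
which therefore equals $v$.

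Choose the $Q_k$ to be the Lagrange polynomials with $Q_k(\xi_j)=\delta_{jk}$. The limit $z\to1$ fixes the prefactor in (\ref{CB}), and
\[
\langle z^{N(A)}\rangle=\det\Big[\delta_{jk}+\frac{z-1}{2\pi\I}\int_\gamma\frac{Q_k(x)\,dx}{x-\xi_j}\Big].
\]
Lagrange interpolation of $y\mapsto1/(x-y)$ shows that $\sum_jQ_j(y)/(x-\xi_j)=2\pi\I\,{\cal K}(x,y)$. This proves (\ref{fredholm}) for finite systems.

For general $\ell$ we use the approximating systems of Section \ref{sec:limit}. Their functions $f$ converge locally uniformly, and a single path $\gamma$ serves for all late members of the sequence. The kernels, and hence the Fredholm series, converge. This gives (\ref{fredholm}) for $|z|=1$, and then for all $z$ by comparing coefficients.

The probability of an empty window is thus $\det(1-{\cal K})$ for $\omega\ell_1<2\pi$, and zero for longer windows. Its second derivative with respect to $\omega/2\pi$ is the spacing distribution. No spacing exceeds $1/\ell_1$ mean spacings.

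Level repulsion follows from the term of order $(z-1)^2$. With $s_k=\sum_{j\ge1}\ell_j^k$,
\[
\ln f=\I\omega x+\tfrac12(\I\omega)^2s_2\,x(1-x)+\tfrac16(\I\omega)^3s_3\,x(1-x)(1-2x)+O(\omega^4).
\]
It follows that
\[
{\cal K}(x,x){\cal K}(y,y)-{\cal K}(x,y){\cal K}(y,x)=\frac{\omega^4(x-y)^2}{48\pi^2}\,(1-4s_3+3s_2^2)+O(\omega^5).
\]
The integral over $x$ and $y$ is $\langle N(N-1)\rangle$, which is analytic in $\omega$ near zero. For small $\epsilon>0$ we conclude that
\begin{equation}
1+R(\epsilon)=\tfrac13\,(1-4s_3+3s_2^2)\,\epsilon^2+O(\epsilon^3).
\end{equation}
Because $s_3\le s_2^{3/2}$, the bracket is at least $(1-\sqrt{s_2})^2$. It is therefore positive unless $\ell_1=1$. Traps change the strength of the repulsion and leave its exponent unchanged. For $M$ equal return times the bracket is $1-M^{-2}$, the known value for the circular unitary ensemble.

\section{Conclusions}

For systems with a circular-ensemble return map we have summed all pairs of periodic orbits without separating classical times from the Heisenberg time. The correlator of \cite{MHABH} is one member of the family (\ref{main}). It arises, together with the entire Wigner-Dyson process, exactly when no single return takes a finite fraction of $T_H$. Otherwise the coefficient $\I\omega$ of an $l$-encounter vertex becomes $-g(l\omega)/l$, and the classical zeta function governs the rigidity of the spectrum.

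We have not treated the symplectic class, nor the spacing distribution with traps in the orthogonal class. It also remains open whether the new classes describe smooth intermittent Hamiltonians, where the return time varies within a Planck cell.

\appendix

\section{Weights in the orthogonal class}\label{app:w}

Take $\kappa=2$ and $\lambda=(a,b,1^{c-2})$. The boxes contribute to $h_\lambda$ as follows.
\begin{center}
\begin{tabular}{ll}
row 1, columns $j>b$: & $(2a-2b)!$\\
row 1, columns $2\le j\le b$:\qquad\mbox{} & $(2a-1)!/(2a-2b+1)!$\\
row 2, columns $j\ge2$: & $(2b-2)!$\\
box $(1,1)$: & $(2a+c-2)(2a+c-1)$\\
box $(2,1)$: & $(2b+c-3)(2b+c-2)$\\
rest of column 1: & $(c-2)!\,(c-1)!$
\end{tabular}
\end{center}
The other two products are
\[
|d_\lambda|=(2a-2)!!\,(2b-3)!!\,(c-1)!,\qquad b_\lambda=\tfrac12(M-c+1)\,r\big(a+\tfrac M2\big)\,r\big(b-\tfrac12+\tfrac M2\big).
\]
Equation (\ref{w1}) now follows from
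\[
\frac{(2a-2)!!^2}{(2a-1)!}=\frac{\sqrt\pi}2\,r(a),\qquad \frac{(2b-3)!!^2}{(2b-2)!}=\frac{r(b-\frac12)}{\sqrt\pi}.
\]

For the majorant we use $r(u)\le2u^{-1/2}$ for $u\ge\frac12$, together with $|\lambda|\le2a+c$. At the upper corner $(x_1,x_2,y)$ of the cell, (\ref{w1}) gives
\[
M^3w_\lambda\,\min\Big(1,\frac{|\lambda|}M\Big)\le\frac{C\,\min(1,x_1+y)}{(x_1+y)^{3/2}(1+x_1)^{1/2}\,x_2^{1/2}(x_2+y)} .
\]
The right-hand side decreases in each variable, so the bound holds throughout the cell. Integration over $x_2>0$ replaces the last two factors by $\pi y^{-1/2}$. The result is $O\big(y^{-1/2}(x_1+y)^{-1/2}\big)$ for $x_1\le1$ and $O\big(y^{-1/2}x_1^{-2}\big)$ for $x_1\ge1$, and is thus integrable.

A single row of length $a$ has $b_\lambda\le1$ and $w_\lambda\le\sqrt\pi\,r(a)/a\le Ca^{-3/2}$. By (\ref{phibound}), such rows contribute at most a multiple of $\sum_aa^{-3/2}\min(1,a/M)=O(M^{-1/2})$.

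\section{Uniform estimate for large $g$}\label{app:g}

We estimate $\Psi-W(g)=\int d\mu_\beta\,(\e^{-g\tau}-\varphi)$. For small $\tau$ we have $\ln\chi(T)=-\tau T+O(\tau^2|T|^2)$, uniformly for $|T|\le2$. Hence $\ln\varphi=-g\tau+O(\rho\tau^2)$. For $\tau$ below a fixed small constant this gives
\[
|\e^{-g\tau}-\varphi|\le C\rho\tau^2\e^{-\rho\tau/2}\le C\tau .
\]
Elsewhere the integrand is at most 2 in modulus. By (\ref{levy}) we have an integrable majorant independent of $\ell$ and $\omega$, which proves boundedness.

Now take any sequence of parameters with $|g|\to\infty$. After passing to a subsequence, either $\rho\to\infty$ or $\rho$ converges. In the first case the integrand tends to zero almost everywhere, by (\ref{mod}), and so does the integral.

In the second case $|\IM g|\to\infty$. Write the integrand as
\[
\e^{-\I\tau\,\IM g}\,\e^{-\rho\tau}(1-Y),\qquad Y=\prod_j\chi(T_j)\,\e^{\tau T_j}.
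\]
On bounded sets of $(x_i,y)$ each factor of $Y$ is $1+O(|T_j|^2)$, with first derivatives $O(|T_j|^2)$. Since $\sum_j|T_j|^2=2\rho$ is bounded, the functions $Y$ are locally bounded and equicontinuous. Along a further subsequence $\e^{-\rho\tau}(1-Y)$ therefore converges pointwise, and by the majorant it converges in $L^1(\mu_\beta)$. The Riemann-Lebesgue lemma then makes the integral tend to zero.

\section{Energy average}\label{app:self}

We prove (\ref{self}). For rationally independent times, the matrices $\e^{\I\omega L/2}$ are dense in the torus of diagonal unitary matrices. By the ergodic theorem $\overline F=\Pi F$ almost surely, where $\Pi$ averages $F(V_A)$ over all phases $a_j$. The operator $\Pi$ is a contraction in $L^1$ and in $L^2$.

By (\ref{L2}), for all large $M$ we can approximate $F$ in $L^1$ by the same statistic of one fixed system with $m$ channels. That statistic depends only on the reduction $V^{(m)}$ of $V$ to the first $m$ channels. This reduction is given by (\ref{reduce}) with a block $V_{22}$ of size $n=M-m$. A further approximation in $L^1$ replaces the statistic by a continuous function $G(V^{(m)})$. Let $\Pi'$ average over the phases of the last $n$ channels only. Since $\Pi=\Pi\Pi'$, it suffices to show that $\Pi'G\to\langle G\rangle$ in $L^2$ as $n\to\infty$.

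Let ${\rm U}(n)$ act on the last $n$ channels by $V\to uVu^T$ for $\beta=1$. For $\beta=2$ let ${\rm U}(n)\times{\rm U}(n)$ act by $V\to uVu'^\dagger$. The function $G$ is invariant under the subgroup ${\rm O}(n)$, respectively $u=u'$. Its isotypic components $G_\nu$ are therefore spherical vectors, labelled by integers $\nu_1\ge\dots\ge\nu_n$. The corresponding spherical functions are the normalized Jack Laurent polynomials $\Phi_\nu$ \cite{OO}. If $c_0(\nu)$ denotes the constant term of $\Phi_\nu$, then
\begin{equation}\label{proj}
\|\Pi'G-G_0\|_{L^2}^2=\sum_{\nu\ne0}c_0(\nu)\,\|G_\nu\|_{L^2}^2 .
\end{equation}

{\it Nontrivial components.} We claim that $c_0(\nu)\le1/n$ for $\nu\ne0$. If $\nu_1=\nu_n$, then $\Phi_\nu$ is a nonzero power of the determinant and $c_0=0$. Otherwise we use the eigenvalue equation
\[
\Big[\sum_i(z_i\partial_i)^2+\frac\beta2\sum_{i<j}\frac{z_i+z_j}{z_i-z_j}(z_i\partial_i-z_j\partial_j)\Big]\Phi_\nu=e_\nu\Phi_\nu ,
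\]
where
\[
e_\nu=\sum_i\nu_i^2+\frac\beta2\sum_{i<j}(\nu_i-\nu_j)\ge\frac\beta2(n-1)(\nu_1-\nu_n).
\]
Let $c_k$ be the coefficient of $(z_1/z_2)^k$ in $\Phi_\nu$. It vanishes for $2k>\nu_1-\nu_n$. All coefficients of $\Phi_\nu$ are nonnegative and add up to 1. Taking the constant term of the eigenvalue equation gives
\[
e_\nu c_0=\frac\beta2\sum_{i<j}\sum_{k\ge1}4k\,c_k\le\frac\beta2(\nu_1-\nu_n)(1-c_0).
\]
This proves the claim, so (\ref{proj}) is at most $\|G\|_{L^2}^2/n$.

{\it Trivial component.} At fixed $V$, the component $G_0$ is the average of $G(S)$ with
\[
S=V_{11}+V_{12}U(1-V_{22}U)^{-1}V_{21}
\]
and $U$ drawn from the circular ensemble of size $n$. For $n\ge m$ we use the polar decomposition \cite{Beenakker}
\[
V=\diag(u,v)\begin{pmatrix}-D&D'&0\\D'&D&0\\0&0&1\end{pmatrix}\diag(u',v'),\qquad D'=\sqrt{1-D^2}.
\]
Here $D$ contains the singular values of $V_{11}$, and $u'=u^T$, $v'=v^T$ for $\beta=1$. It gives
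\[
S=u\big[-D+D'S_0(1-DS_0)^{-1}D'\big]u' ,
\]
where $S_0$ is the reduction of $v'Uv$ to $m$ channels. By Section \ref{sec:zero}, both $S_0$ and $uS_0u'$ have the circular distribution.

Finally, $\langle\tr D^2\rangle=O(m^2/M)$, and $S-uS_0u'\to0$ uniformly as $D\to0$. Since $G$ is bounded and uniformly continuous, $G_0\to\langle G\rangle$ in $L^2$. This proves (\ref{self}).

\begin{thebibliography}{99}
\bibitem{BGS} O. Bohigas, M. J. Giannoni and C. Schmit, Phys. Rev. Lett. {\bf 52}, 1 (1984).
\bibitem{Berry} M. V. Berry, Proc. R. Soc. Lond. A {\bf 400}, 229 (1985).
\bibitem{SR} M. Sieber and K. Richter, Phys. Scr. {\bf T90}, 128 (2001).
\bibitem{MHABH} S. M\"uller, S. Heusler, A. Altland, P. Braun and F. Haake, {\it Periodic-orbit theory of universal level correlations in quantum chaos}, New J. Phys. {\bf 11}, 103025 (2009), arXiv:0906.1960.
\bibitem{KM} J. P. Keating and S. M\"uller, Proc. R. Soc. A {\bf 463}, 3241 (2007).
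\bibitem{NM} T. Nagao and S. M\"uller, J. Phys. A {\bf 42}, 375102 (2009).
\bibitem{MN} S. M\"uller and M. Novaes, Phys. Rev. E {\bf 98}, 052207 and 052208 (2018).
\bibitem{MS} S. M\"uller and M. Sieber, {\it Semiclassical periodic-orbit theory for quantum spectra}, arXiv:2605.19019.
\bibitem{MO} A. Maltsev and M. Osman, arXiv:2607.02356.
\bibitem{BW} G. Berkolaiko and B. Winn, {\it Relationship between scattering matrix and spectrum of quantum graphs}, arXiv:0801.4104.
\bibitem{AV} L. Alon and C. Vinzant, {\it Gap distributions of Fourier quasicrystals via Lee-Yang polynomials}, arXiv:2307.13498.
\bibitem{GW} P. Gaspard and X.-J. Wang, Proc. Natl. Acad. Sci. USA {\bf 85}, 4591 (1988).
\bibitem{ACT} R. Artuso, P. Cvitanovi\'c and G. Tanner, {\it Cycle expansions for intermittent maps}, arXiv:nlin/0305008.
\bibitem{BRT} P. W. Brouwer, S. Rahav and C. Tian, Phys. Rev. E {\bf 74}, 066208 (2006).
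\bibitem{AA} A. V. Andreev and B. L. Altshuler, Phys. Rev. Lett. {\bf 75}, 902 (1995).
\bibitem{BK} E. B. Bogomolny and J. P. Keating, Phys. Rev. Lett. {\bf 77}, 1472 (1996).
\bibitem{GG} A. M. Garc\'{\i}a-Garc\'{\i}a, {\it Classical intermittency and quantum Anderson transition}, arXiv:cond-mat/0309445.
\bibitem{Bog} E. B. Bogomolny, Nonlinearity {\bf 5}, 805 (1992).
\bibitem{DS} E. Doron and U. Smilansky, Nonlinearity {\bf 5}, 1055 (1992).
\bibitem{SMS} I. E. Smolyarenko, F. M. Marchetti and B. D. Simons, {\it Parametric spectral correlations in disordered and chaotic structures}, arXiv:cond-mat/0201543.
\bibitem{MSS} F. M. Marchetti, I. E. Smolyarenko and B. D. Simons, {\it Universality of parametric spectral correlations: local versus extended perturbing potentials}, arXiv:cond-mat/0304691.
\bibitem{VWZ} J. J. M. Verbaarschot, H. A. Weidenm\"uller and M. R. Zirnbauer, Phys. Rep. {\bf 129}, 367 (1985).
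\bibitem{SS} I. E. Smolyarenko and B. D. Simons, J. Phys. A {\bf 36}, 3551 (2003).
\bibitem{Ha} Z. N. C. Ha, Nucl. Phys. B {\bf 435}, 604 (1995).
\bibitem{LPS} F. Lesage, V. Pasquier and D. Serban, Nucl. Phys. B {\bf 435}, 585 (1995).
\bibitem{OO} A. Okounkov and G. Olshanski, {\it Asymptotics of Jack polynomials as the number of variables goes to infinity}, Int. Math. Res. Not. {\bf 1998}, 641, arXiv:q-alg/9709011.
\bibitem{Neretin} Yu. A. Neretin, Duke Math. J. {\bf 114}, 239 (2002).
\bibitem{Stanley} R. P. Stanley, Adv. Math. {\bf 77}, 76 (1989).
\bibitem{Macdonald} I. G. Macdonald, {\it Symmetric Functions and Hall Polynomials}, 2nd ed. (Oxford University Press, 1995), Section VI.10 and Chapter VII.
\bibitem{Mehta} M. L. Mehta, {\it Random Matrices}, 3rd ed. (Elsevier, 2004).
\bibitem{Beenakker} C. W. J. Beenakker, Rev. Mod. Phys. {\bf 69}, 731 (1997).
\end{thebibliography}

\end{document}
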